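\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol{1}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Minimal embeddings, Strassen's theorem and non-integrable target distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two centred laws can be embedded in Brownian motion by ordered minimal stopping times exactly when they are in convex order. We find the condition which replaces the convex order when the later law has no first moment. It is necessary and sufficient, needs no regularity of either law, and consists of the divergence of an explicit series in the truncated means. For laws on a half-line, or symmetric laws, it says that the ratio of the truncated means has upper limit at least one.

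We then use the same construction to embed processes. Every random walk and every L\'evy process, integrable or not, is a time change of Brownian motion by minimal stopping times.
\end{abstract}

\section{Introduction}

The embedding problem of \citet{Skorokhod} asks for the following.
\begin{quote}
For a Brownian motion $B$ started at zero and a law $\mu$ on $\R$, construct a finite stopping time $T$ with $B_T\sim\mu$.
\end{quote}
Solutions exist for every $\mu$; see \citet{Obloj04} for a survey. By recurrence most of them are wasteful, since one may wait as long as one likes, return to zero and only then begin. \citet{Monroe72} excluded these solutions by a condition which makes no reference to moments.

\begin{definition}\label{def:min}
A finite stopping time $T$ is {\em minimal} if the only stopping time $R\le T$ with $B_R\sim B_T$ is $T$ itself, up to null sets.
\end{definition}

Throughout, the competitor $R$ may be {\em randomised}: it may use an independent uniform variable added to the filtration at time zero. For integrable laws this convention has no effect, because minimality then depends only on the law of the stopped process.

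\begin{theorem}[\citealp{Monroe72,CH06}]\label{thm:CH}
Let $T$ embed an integrable law with non-positive mean. Then $T$ is minimal if and only if $(B^-_{t\wedge T})_{t\ge0}$ is uniformly integrable. In that case, for each stopping time $S\le T$, the variable $B_S$ is integrable, $\E B_S\le 0$ and $\E(B_T|\F_S)\le B_S$.
\end{theorem}

The value of this theorem is that it limits what the process can do before it stops. Such limits are the source of the optimal embeddings of \citet{AY} and \citet{CH06}. We study their most basic form.
\begin{quote}
For which laws $\nu$ and $\mu$ are there minimal stopping times $S\le T$, on some filtered probability space, with $B_S\sim\nu$ and $B_T\sim\mu$?
\end{quote}
When such stopping times exist we write $\nu\prec\mu$.

For integrable $\mu$ the answer follows from Theorem~\ref{thm:CH} and the theorem of \citet{Strassen}. If the mean of $\mu$ is non-positive, then $\nu\prec\mu$ exactly when $\nu$ is integrable, has non-positive mean and precedes $\mu$ in the decreasing convex order. For centred $\mu$ this is the convex order. \citet{Cox08} treats integrable starting laws.

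Much less is known without a first moment. \citet{CH06} show by example that their equivalences break down, although particular minimal embeddings are available for all laws \citep{CoxPeskir}. The convex order and Strassen's theorem have recently been extended to non-integrable laws by \citet{CW} and \citet{CHW}. That extension answers a different question: there a law with undefined mean dominates every other law, whereas we shall see that $\prec$ orders the Cauchy laws by their scale.

To state our answer, define the truncated means of a finite measure $\lambda$ by
\[
m^\pm_\lambda(r)=\int (x^\pm\wedge r)\,\lambda(dx),\qquad m_\lambda=m^+_\lambda+m^-_\lambda .
\]
Given a non-integrable law $\mu$ and any law $\nu$, put
\[
Q(r)=m_\mu(r)+m_\nu(r),\qquad w(r)=r/Q(r),\qquad r>0.
\]
The function $Q$ is concave with $Q(0+)=0$ and $Q(r)=o(r)$. Hence both $Q$ and $w$ are continuous, non-decreasing and unbounded. Let $r_0=1$, and let $r_{k+1}$ be the least $r$ for which both $Q(r)\ge2Q(r_k)$ and $w(r)\ge 2w(r_k)$. For $\theta\in(0,1)$ set
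\begin{equation}\label{eqn:delta}
\delta_k^\pm(\theta)=\max_{r_k\le r\le r_{k+1}}\frac{\bigl(m^\pm_\mu(r)-\theta m^\pm_\nu(r)\bigr)^+}{Q(r)},
\qquad \delta_k(\theta)=\delta_k^+(\theta)\vee\delta_k^-(\theta).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\mu$ be non-integrable and let $\nu$ be arbitrary. Then $\nu\prec\mu$ if and only if
\[
\sum_k\delta_k(\theta)=\infty\quad\text{for every }\theta\in(0,1).
\]
If both laws are carried by $[0,\infty)$, or both are symmetric, this is equivalent to
\begin{equation}\label{eqn:limsup}
\limsup_{r\to\infty}\frac{m_\mu(r)}{m_\nu(r)}\ge1 .
\end{equation}
\end{theorem}

Together with the integrable case, this answers the question for every pair of laws. The two cases are quite unlike. With a first moment one needs an inequality for {\em all} test functions of a convex type. Without one, it is enough to have an asymptotic inequality for {\em one} sequence of concave test functions, on one side of the origin.

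Our second result concerns processes. Say that $X$, with $X_0=0$, is {\em minimally embeddable} if it has the law of $(B_{T_t})$ for an increasing right-continuous family of minimal stopping times. Without minimality all semimartingales can be embedded \citep{Monroe78}. \citet{Monroe72} proved that martingales are minimally embeddable. \citet{GU19} showed that a c\`adl\`ag integrable process is minimally embeddable exactly when it is a supermartingale or a submartingale. These results leave out, for example, the stable processes of index at most one.

\begin{theorem}\label{thm:levy}
Every random walk and every L\'evy process on $\R$, started at zero, is minimally embeddable.
\end{theorem}

Section~\ref{sec:minimal} gives a fuller form of Theorem~\ref{thm:main} and proves that the condition is necessary. The argument is a maximum principle for the solutions of a dual problem. Section~\ref{sec:construct} constructs the embedding which shows that the condition is sufficient. Theorem~\ref{thm:levy} is proved in Section~\ref{sec:levy}, and Section~\ref{sec:diff} records the consequences for diffusions.

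\section{Minimal embeddings for non-integrable distributions}\label{sec:minimal}

From now on $\mu$ is non-integrable. We write $\lambda(f)=\int f\,d\lambda$ and $H_x=\inf\{t\ge0:B_t=x\}$, and we set $w(x)=0$ for $x\le0$. We first recall a compactness theorem.

\begin{prop}[\citealp{BC,Meyer}]\label{prop:BC}
Identify a $[0,\infty]$-valued randomised stopping time with its conditional law given $\F_\infty$. These stopping times form a convex set. It is compact in the weakest topology for which $R\mapsto\E Z_R$ is continuous whenever $Z$ is a bounded $\F_\infty$-measurable process with continuous paths on $[0,\infty]$.
\end{prop}

We apply this to processes stopped at a finite stopping time $T$, so that only $R\wedge T$ matters. For $R\le T$ define
\[
V(R)=\E(e^{-R}-e^{-T}).
\]
By compactness $V$ has a maximiser among the $R\le T$ with $B_R\sim B_T$, and any maximiser is minimal. Thus, as in \citet{Monroe72}, {\em below every embedding there is a minimal embedding of the same law}.

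Suppose that $G\ge0$ is bounded and continuous, vanishes on $(-\infty,0]$ and is concave on $[0,\infty)$. Then $G$ is non-decreasing and, with $\gamma=-G''$ on $(0,\infty)$,
\begin{equation}\label{eqn:rep}
G(x)=\int (x^+\wedge r)\,\gamma(dr),\qquad \lambda(G)=\int m^+_\lambda\,d\gamma .
\end{equation}
Let $\G$ be the set of such functions which also satisfy $G\le w$. The aim of this section is the next theorem.

\begin{theorem}\label{thm:full}
For a non-integrable law $\mu$ and any law $\nu$, the following are equivalent:
\begin{enumerate}
\item $\nu\prec\mu$;
\item there are a minimal embedding $T$ of $\mu$ and a stopping time $S\le T$ with $B_S\sim\nu$;
\item $\sum_k\delta_k(\theta)=\infty$ for every $\theta\in(0,1)$;
\item after reflecting both laws in the origin if necessary, there are $G_n\in\G$ with
\[
\mu(G_n)\to\infty,\qquad \limsup_{n\to\infty}\frac{\nu(G_n)}{\mu(G_n)}\le 1 .
\]
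\end{enumerate}
\end{theorem}

The rest of Theorem~\ref{thm:main} is contained in a corollary.

\begin{cor}\label{cor:limsup}
Condition \eqref{eqn:limsup} implies $\nu\prec\mu$. In particular $\nu\prec\mu$ for every integrable $\nu$, and any two non-integrable laws are comparable. If both laws are carried by $[0,\infty)$, or both are symmetric, then $\nu\prec\mu$ implies \eqref{eqn:limsup}.
\end{cor}

\begin{proof}
Let $\theta<\theta'<1$. Under \eqref{eqn:limsup} there are arbitrarily large $r$ at which $m_\mu\ge\theta'm_\nu$. At these points $m_\mu-\theta m_\nu\ge(\theta'-\theta)Q/2$, so $\delta_k(\theta)$ does not tend to zero. For the converse, choose $\theta<1$ larger than the upper limit in \eqref{eqn:limsup}. In either special case $\delta_k(\theta)=0$ for large $k$.
\end{proof}

\begin{remark}
(i) Theorem~\ref{thm:full} decides which laws a minimal embedding can pass through. It is not a test for the minimality of a given stopping time.

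\noindent(ii) For three or more laws, pairwise comparison is not enough. Take $\mu_1=\mu_3$ to be a Cauchy law and $\mu_2$ a translate of it. Then $\mu_i\prec\mu_j$ for all $i,j$, but minimality of $T_3$ would force $T_1=T_2=T_3$. We do not solve the problem for general finite sequences.
\end{remark}

We prepare for the proof with three lemmas. The first connects the series with concave functions. Sequences such as $(r_k)$ are a standard tool in interpolation theory; see \citet{GP}.

\begin{lemma}\label{lem:disc}
(a) If $s_k\in[r_k,r_{k+1}]$ for each $k$, then $\sum_k (x^+\wedge s_k)/Q(s_k)\le 8w(x)$.

\noindent(b) If $G$ is as in \eqref{eqn:rep} and $G\le Aw$, then $\int_{[r_k,r_{k+1})}Q\,d\gamma\le 2A$ for each $k$.
\end{lemma}

\begin{proof}
(a) Let $x>0$. The $k$th term equals $w(s_k)$ if $s_k\le x$, and $x/Q(s_k)$ otherwise. In both cases it is at most $w(x)$. Both $w$ and $Q$ at least double between $s_k$ and $s_{k+2}$, so each group of terms has sum at most $4w(x)$.

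(b) One of the two inequalities defining $r_{k+1}$ is an equality. If $Q(r_{k+1})=2Q(r_k)$, the integral is at most
\[
2Q(r_k)\gamma([r_k,\infty))\le 2Q(r_k)G(r_k)/r_k\le2A.
\]
If $w(r_{k+1})=2w(r_k)$, then $Q(r)\le 2r/w(r_{k+1})$ on $[r_k,r_{k+1}]$, and the integral is at most $2G(r_{k+1})/w(r_{k+1})\le2A$.
\end{proof}

Next we show that a minimal embedding is nearly optimal for some stopping problem. Duality over randomised stopping times is also the starting point of \citet{BCH}.

\begin{lemma}\label{lem:dual}
Let $T$ be a minimal embedding of $\mu$ and let $\eps>0$. There is a bounded continuous $f$ such that
\begin{equation}\label{eqn:dual}
V(R)+\E f(B_R)\le\mu(f)+\eps\qquad\text{for all stopping times }R\le T.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Lambda(R,f)=V(R)+\E f(B_R)-\mu(f)$ is affine and continuous in each argument. Its infimum over bounded continuous $f$ is $-\infty$ unless $B_R\sim\mu$. In that case $R=T$ by minimality, and the infimum is zero. Hence $\sup_R\inf_f\Lambda=0$. Proposition~\ref{prop:BC} and the minimax theorem of \citet{Sion} give $\inf_f\sup_R\Lambda=0$.
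\end{proof}

We know nothing about the shape of $f$, but we may replace it by a concave majorant.

\begin{lemma}\label{lem:major}
Let $f$ be as in Lemma~\ref{lem:dual}, with $f\le0$ on $[-L,L]$ for some $L>0$. Let $G$ be the least majorant of $f^+$ which is concave on each of $(-\infty,0]$ and $[0,\infty)$. Then $G$ is bounded and continuous, $G(0)=0$, $G$ is linear on $[-L,0]$ and on $[0,L]$, and
\begin{equation}\label{eqn:Gdual}
\E G(B_R)\le\mu(G)+\eps\qquad\text{for all stopping times }R\le T.
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le G(x)\le\|f\|_\infty(1\wedge|x|/L)$, and $G$ is affine on each component of the open set $\{G>f^+\}$. On each open half-line $G$ is either identically zero or strictly positive. This gives all the claims except \eqref{eqn:Gdual}.

Apply \eqref{eqn:dual} to the stopping time equal to $R$ on $\{f(B_R)>0\}$ and to $T$ elsewhere. We obtain
\begin{equation}\label{eqn:fplus}
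\E f^+(B_R)\le\E(f(B_T);f(B_R)>0)+\eps\le\mu(f^+)+\eps .
\end{equation}
Now let $R'=T\wedge\inf\{t\ge R:G(B_t)=f^+(B_t)\}$. Between $R$ and $R'$ the process $G(B)$ is a bounded martingale. Therefore
\begin{align*}
\E G(B_R)-\mu(G)&=\E\bigl(f^+(B_{R'})-G(B_T);R'<T\bigr)\\
&\le\E\bigl(f^+(B_{R'})-f^+(B_T)\bigr),
\end{align*}
and this is at most $\eps$ by \eqref{eqn:fplus} applied to $R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
That {\it(i)} implies {\it(ii)} is trivial.

Assume {\it(ii)}, and suppose that $\sum_k\delta_k(\theta)<\infty$ for some $\theta<1$. Choose $K$ with
\[
32\sum_{k\ge K}\delta_k(\theta)\le1-\theta,
\]
and put $L=r_K$. If $T\le H_L$ or $T\le H_{-L}$ almost surely, then $B_T$ is integrable by Fatou's lemma. Hence
\[
v:=V(T\wedge H_L)\wedge V(T\wedge H_{-L})>0 .
\]
Fix $\eps>0$ and take $f$ from Lemma~\ref{lem:dual}. By subtracting a constant we may assume that the maximum of $f$ over $[-L,L]$ is zero. Let it be attained at $x_0$. Let $G$ be as in Lemma~\ref{lem:major} and write $I=\mu(G)+\eps$. We show that $I$ is small, which says that $x_0$ is almost a global maximum of $f$.

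For $r>0$ let $H=H_r\wedge H_{-r}$. Then $\E|B_{T\wedge H}|\ge m_\mu(r)$, and by optional sampling $\E|B_{T\wedge H}|\ge\E|B_{S\wedge H}|\ge m_\nu(r)$. Since $B_{T\wedge H}$ is centred, $\E B^\pm_{T\wedge H}\ge Q(r)/4$. By concavity $G(x)\ge G(\pm r)x^\pm/r$ for $|x|\le r$. So \eqref{eqn:Gdual} with $R=T\wedge H$ yields
\[
G(\pm r)\le 4Iw(r).
\]
Represent the two halves of $G$ as in \eqref{eqn:rep}, by measures $\gamma_\pm$. These are carried by $[L,\infty)$. By \eqref{eqn:delta} and Lemma~\ref{lem:disc}(b),
\[
\mu(G)-\theta\nu(G)=\sum_\pm\int(m_\mu^\pm-\theta m^\pm_\nu)\,d\gamma_\pm
\le16I\sum_{k\ge K}\delta_k(\theta)\le\frac{1-\theta}{2}\,I .
\]
On the other hand $\mu(G)=I-\eps$, and $\nu(G)\le I$ by \eqref{eqn:Gdual} with $R=S$. It follows that $I\le2\eps/(1-\theta)$.

Finally, take $R=T\wedge H_{x_0}$ in \eqref{eqn:dual}. Since $f(x_0)=0$,
\[
v\le V(T\wedge H_{x_0})\le\eps+\E(f(B_T);H_{x_0}<T)\le I\le\frac{2\eps}{1-\theta}.
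\]
As $v$ does not depend on $\eps$, this is a contradiction. So {\it(ii)} implies {\it(iii)}.

Assume {\it(iii)}. The terms $\delta^\pm_k(\theta)$ decrease in $\theta$, so for one fixed sign the series diverges for every $\theta$. After reflection this sign is $+$. Given $\theta$, let $s_k$ attain the maximum defining $\delta^+_k(\theta)$, and put
\[
G(x)=\frac18\sum_{k\le j,\ \delta_k^+(\theta)>0}\frac{x^+\wedge s_k}{Q(s_k)} .
\]
By Lemma~\ref{lem:disc}(a), $G\in\G$. Also $\mu(G)-\theta\nu(G)=\frac18\sum_{k\le j}\delta_k^+(\theta)$. We can therefore find $G_n\in\G$ with $\mu(G_n)-(1-2^{-n})\nu(G_n)\ge n$, which gives {\it(iv)}.

Assume {\it(iv)}. Theorem~\ref{thm:construct} below provides embeddings $S\le T'$ of $\nu$ and $\mu$ such that every embedding $R\le T'$ of $\mu$ satisfies $R\ge S$. Using independent randomisations, choose a minimal embedding $T\le T'$ of $\mu$ and a minimal embedding $S_0\le S$ of $\nu$. Then $S_0\le S\le T$, which is {\it(i)}.
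\end{proof}

Two examples show how far $\prec$ is from the convex order. First let $0<\alpha\le1$, and suppose that
\[
r^\alpha\nu(\pm x>r)\to a_\pm,\qquad r^\alpha\mu(\pm x>r)\to b_\pm,
\]
with all four limits positive and finite. Then $\nu\prec\mu$ if and only if $b_+\ge a_+$ {\em or} $b_-\ge a_-$. In terms of the tail constants, $(2,2)\prec(2,1)\prec(1,1)$ but $(2,2)\not\prec(1,1)$. So the relation is not transitive.

Second, let $0<\alpha<1$ and $\beta>0$. Let $\nu$ be carried by $(-\infty,0]$ and $\mu$ by $[0,\infty)$, with tails asymptotic to $r^{-\alpha}$ and $r^{-\alpha}(\log r)^{-\beta}$ respectively. Then $r_k$ grows geometrically and $\delta_k(\theta)$ is of order $k^{-\beta}$. Hence $\nu\prec\mu$ if and only if $\beta\le1$. Here $m_\mu/m_\nu\to0$ for all $\beta$, so in general the series cannot be replaced by \eqref{eqn:limsup}.

\section{An embedding which passes through a given law}\label{sec:construct}

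We now construct the stopping times used in the last step above.

\begin{theorem}\label{thm:construct}
Suppose that there are $G_n\in\G$ with $\mu(G_n)\to\infty$ and $\limsup\nu(G_n)/\mu(G_n)\le1$. Then there are stopping times $S\le T'$ with $B_S\sim\nu$ and $B_{T'}\sim\mu$, such that every randomised stopping time $R\le T'$ with $B_R\sim\mu$ satisfies $R\ge S$ almost surely.
\end{theorem}

The idea is to give every path, at every moment before $S$, some chance of being sent back to the start. A competitor who stops before $S$ then gives up a fixed proportion of the upper tail of $\mu$. We arrange the rest of the rule so that too few paths visit high levels on the way for this loss to be made up.

The timing of the randomisations matters. Each time our rules need one, they use a new independent uniform variable, {\em which enters the filtration when it is used and not before}. The filtration may also contain, from time zero, any information independent of $B$ and of these variables. The estimates below therefore cover randomised competitors. The letter $C$ denotes finite constants which depend neither on the competitor nor on the test function.

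The basic rule consists of a {\em descent} to a point below the target value, followed by a {\em climb} to that value. The descent is the embedding of \citet{Perkins} for a law on the negative half-line; compare \citet{CH04}.

\begin{lemma}\label{lem:basic}
Let $\lambda$ be a law bounded by a multiple of $\mu+\nu$. There are finite stopping times $0<\zeta\le\tau$ of the natural filtration such that $B_\tau\sim\lambda$, $B_t\le B_\tau$ for $\zeta\le t\le\tau$, and
\[
\E(w(B_R);R\le\zeta)\le C\qquad\text{for all stopping times }R.
\]
\end{lemma}

\begin{proof}
Let $q$ be the quantile function of $\lambda$. Put $c(u)=1+q(u)^-$ for $0<u<1$ and $c(1)=c(1-)$, so that $c$ is non-increasing. The function $u\mapsto u^{-1}\int_u^1c(v)\,dv$ is a decreasing bijection from $(0,1]$ to $[0,\infty)$. It is locally Lipschitz with derivative at most $-1$. Let $p$ be its inverse, and define
\[
F(x)=\frac1{p(x)},\qquad
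\psi(x)=p(x)\bigl(x+c(p(x))\bigr)=\int_0^1 c(v)\wedge c(p(x))\,dv .
\]
Differentiating the identity $xp(x)=\int_{p(x)}^1c(v)\,dv$ gives $F'=1/\psi$ almost everywhere. Since $\psi$ is non-decreasing and $\psi\ge1$, the function $F$ is concave, and it increases from $F(0)=1$ to infinity. Moreover
\[
xp(x)\le\int_0^1c(v)\wedge x\,dv\le (x\wedge1)+m_\lambda^-(x)\le CQ(x).
\]
For the first inequality, integrate over $(p(x),1)$ if $c(p(x))\le x$, and over $(0,p(x))$ otherwise. Thus $w\le CF$ on $[0,\infty)$.

Let $M_t=\sup_{s\le t}B_s$. The process
\[
Y_t=F(M_t)-\frac{M_t-B_t}{\psi(M_t)}=\frac{B_t+c(p(M_t))}{\psi(M_t)}
\]
is the Az\'ema--Yor martingale $1+\int_0^t\psi(M_s)^{-1}dB_s$ \citep{AY,Obloj06}. Let $\zeta$ be its first zero. The non-negative martingale $Y_{t\wedge\zeta}$ has bounded paths, while $Y_t=F(M_t)$ whenever $B_t=M_t$. Hence $\zeta<\infty$ and $\sup_{t\le\zeta}Y_t=F(M_\zeta)$. A continuous martingale started at $1$ reaches $y>1$ before $0$ with probability $1/y$, so $U=p(M_\zeta)$ is uniform.

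Now $B_\zeta=-c(U)<q(U)$. Let $\tau$ be the first time after $\zeta$ at which $B=q(U)$. This gives the first two claims. For $t\le\zeta$ we have $Y_t\ge0$, and by concavity $Y_t\ge F(B_t)$ when $B_t\ge0$. Therefore $\E(w(B_R);R\le\zeta)\le C\,\E Y_{R\wedge\zeta}\le C$.
\end{proof}

Next we add the chance of starting again. Define
\[
\pi(x)=\frac1{2+2w(x)},\qquad \nu_1(dx)=\frac{a\,\nu(dx)}{1-\pi(x)},
\]
where $a\in[\frac12,1]$ makes $\nu_1$ a probability measure. A {\em trial} starts at zero and runs the rule of Lemma~\ref{lem:basic} for $\nu_1$. If it ends at $x$, it is then rejected with probability $\pi(x)$ and accepted otherwise. After a rejection we wait until $B$ is at zero and begin a new trial. Let $S$ be the end of the first accepted trial. Each trial is accepted with probability $a$, and $B_S\sim\nu$.

\begin{lemma}\label{lem:restart}
For each stopping time $R$ there are an event $A\in\F_S$ with $A\subseteq\{R<S\}$, and a variable $W\ge0$ with $\E W\le C$, such that:
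\begin{enumerate}
\item if $\Pr(A)=0$ then $R\ge S$ almost surely;
\item $B_S$ is independent of $A$, and so is the final position of any continuation which uses only $B_S$, the later increments of $B$ and new randomisations;
\item $G(B_{R\wedge S})\le W+G(B_S)\one_{A^c}$ for every $G\in\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the number of trials, so that $\E J\le2$. For $j\le J$ let the $j$th trial begin at $\sigma_j$, finish its descent at $\zeta_j$ and end at $\tau_j$. Put $A=\{R<\sigma_J\}$. This is the disjoint union of the events
\[
\{J>j,\ \sigma_j\le R<\sigma_{j+1}\},\qquad j\ge1.
\]
The $j$th of these is known at time $\sigma_{j+1}$, when the whole rule starts afresh. This proves {\it(ii)}.

The event $E_j=\{J\ge j,\ \sigma_j\le R<\tau_j\}$ and the position $B_{\tau_j}$ are determined by the information strictly before $\tau_j$. They are thus independent of the variable used to accept or reject the $j$th trial, and
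\[
\Pr(A)\ge\Pr(E_j,\ J>j)=\E(\pi(B_{\tau_j});E_j).
\]
Since $\pi>0$ and $\{R<S\}\subseteq A\cup\bigcup_jE_j$, we get {\it(i)}.

Finally set
\[
W=\sum_{j\le J}w(B_R)\one_{\{\sigma_j\le R\le\zeta_j\}}
+\sum_{j<J}\Bigl(w(B_{\tau_j})+w(B_R)\one_{\{\tau_j\le R<\sigma_{j+1}\}}\Bigr).
\]
During a climb $G(B)$ is at most its value at the end of the climb. So $G(B_{R\wedge S})\le W$, unless $R\wedge S$ lies in the last climb. In that case $A$ fails and $G(B_{R\wedge S})\le G(B_S)$. This is {\it(iii)}.

By Lemma~\ref{lem:basic} the first sum has mean at most $C\,\E J$. During a return to zero from $x>0$, the process $B$ is a non-negative supermartingale and $w(B)\le w(x)(1+B/x)$. During a return from $x\le0$ we have $w(B)=0$. Hence the second sum has mean at most $3\nu_1(\pi w)\,\E J\le3$.
\end{proof}

After time $S$ we want paths which are already high to supply as much as possible of the upper tail of $\mu$. The part that they can supply is found by a half-line version of the shadow of \citet{BJ}, in the form given by \citet{BHN}. We include the proof, since no moments are available here.

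\begin{lemma}\label{lem:shadow}
Let $\nu'$ be a finite measure on $(0,\infty)$. There is a measure $\mu'\le\mu$ on $(0,\infty)$ with $m_{\mu'}\le m_{\nu'}$ and with the following property. For each $G\in\G$ there is $\tilde G\in\G$ such that
\[
\mu'(\tilde G)=\nu'(\tilde G),\qquad \mu(\tilde G)\ge\mu(G)-\nu'(G).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the least concave majorant of $D=m_\mu^+-m_{\nu'}$ on $[0,\infty)$, and let $\Gamma=\{\Phi=D\}$. Then $\Phi\le m_\mu^+$ and $0\in\Gamma$. Since $D(r)=o(r)$, the function $\Phi$ is non-decreasing. It is affine on each component of the complement of $\Gamma$. So $\Phi=m_\eta$, where $\eta=-\Phi''$ is a finite measure on $(0,\infty)$ carried by $\Gamma$.

Let $h=m_\mu^+-\Phi$. Then $0\le h\le m_{\nu'}$, with $h=m_{\nu'}$ on $\Gamma$, and $h$ is locally concave off $\Gamma$. We claim that $h$ is concave. If not, there is an interval with chord $\ell$ on which $h-\ell$ has a negative minimum. Let $x$ be the leftmost minimiser. If $x\notin\Gamma$, local concavity makes $h-\ell$ constant near $x$, which is impossible. If $x\in\Gamma$, the concave function $m_{\nu'}-\ell$ is negative at $x$ and non-negative at the endpoints, which is also impossible. Hence $h=m_{\mu'}$, where $\mu'+\eta$ is the restriction of $\mu$ to $(0,\infty)$.

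Given $G\in\G$, let $\tilde G$ agree with $G$ on $(-\infty,0]\cup\Gamma$. Extend it continuously so that it is affine on the bounded components of the complement and constant on the unbounded component, if there is one. Then $\tilde G\le G$ and $\tilde G\in\G$. Its measure in \eqref{eqn:rep} is carried by $\Gamma$, where $m_{\mu'}=m_{\nu'}$. This gives the equality. For the inequality,
\[
\mu(\tilde G)\ge\eta(\tilde G)=\eta(G)=\int\Phi\,d\gamma\ge\int D\,d\gamma=\mu(G)-\nu'(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
Let $\theta_n=1-2^{-n}$ for $n\ge1$. Passing to a subsequence, we may assume that $\mu(G_n)-\theta_n\nu(G_n)\ge n+1$. Choose $0=a_0<a_1<\cdots$ tending to infinity with $\|G_n\|_\infty\,\nu((a_n,\infty))\le1$. Define $\kappa=\theta_n$ on $(a_{n-1},a_n]$ and $\kappa=0$ on $(-\infty,0]$, and put $\nu'=\kappa\nu$. Then $\nu'(G_n)\le\theta_n\nu(G_n)+1$, and so $\mu(G_n)-\nu'(G_n)\ge n$. Take $\mu'$ from Lemma~\ref{lem:shadow} and replace $G_n$ by $\tilde G_n$. We now have
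\begin{equation}\label{eqn:Gn}
G_n\in\G,\qquad I_n:=\mu(G_n)\to\infty,\qquad \nu'(G_n)=\mu'(G_n)\le I_n .
\end{equation}
For each $j\ge1$,
\[
(\nu-\nu')(G_n)\le w(a_j)+\frac{1-\theta_j}{\theta_j}\,\nu'(G_n),
\]
and therefore
\begin{equation}\label{eqn:discard}
(\nu-\nu')(G_n)=o(I_n).
\end{equation}

Brownian motion killed at zero has Green function $2(x\wedge y)$ on $(0,\infty)$, so $m_{\mu'}\le m_{\nu'}$ is an inequality between potentials. By the theorem of \citet{Rost}, this inequality implies that Brownian motion with initial measure $\nu'$ has a randomised stopping time, no later than $H_0$, whose stopping distribution on $(0,\infty)$ is $\mu'$. In particular $\mu'(\R)\le\nu'(\R)<1$.

Let $S$ be the stopping time of Lemma~\ref{lem:restart}. At time $S$, {\em mark} the path with probability $\kappa(B_S)$. A marked path follows Rost's rule until a time $\sigma$, and stops there if $B_\sigma>0$. Every path not stopped in this way runs until it is at zero. It then follows the rule of Lemma~\ref{lem:basic} for
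\[
\lambda=\frac{\mu-\mu'}{1-\mu'(\R)} .
\]
The resulting stopping time $T'$ embeds $\mu$.

Let $R\le T'$ also embed $\mu$. Take $A$ and $W$ from Lemma~\ref{lem:restart}, and put $R'=R\vee S$. Since $A\subseteq\{R<S\}$, part {\it(iii)} of that lemma gives
\begin{equation}\label{eqn:first}
I_n=\E G_n(B_R)\le C+\E(G_n(B_{R'});A^c).
\end{equation}
We split the last expectation into four parts, according to the stage in which $R'$ falls.

First suppose that the path is marked and $R'\le\sigma$. On marked paths $G_n(B)$ is a bounded supermartingale between $S$ and $\sigma$. By \eqref{eqn:Gn} it has the same mean at both times, so it is a martingale. On this part we may therefore replace $G_n(B_{R'})$ by $G_n(B_\sigma)$. This is at most $G_n(B_{T'})$, because either $T'=\sigma$ or $B_\sigma=0$.

Second, the path may be unmarked and on its way to zero. Again $G_n(B)$ is a non-negative supermartingale, so this part is at most $(\nu-\nu')(G_n)$.

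Third, $R'$ may fall in the final descent. This part is at most $C$, by Lemma~\ref{lem:basic}.

Otherwise $R'$ falls in the final climb, where $G_n(B_{R'})\le G_n(B_{T'})$.

By Lemma~\ref{lem:restart}{\it(ii)}, $\E(G_n(B_{T'});A^c)=(1-\Pr(A))I_n$. Substituting these estimates into \eqref{eqn:first} and using \eqref{eqn:discard}, we find
\[
I_n\le C+o(I_n)+(1-\Pr(A))I_n .
\]
Since $I_n\to\infty$ we must have $\Pr(A)=0$. By Lemma~\ref{lem:restart}{\it(i)}, $R\ge S$.
\end{proof}

\section{Minimal embeddings of random walks and L\'evy processes}\label{sec:levy}

The tail of a sum of independent heavy-tailed variables is made up of the tails of its terms. If each term is embedded by the rule of Lemma~\ref{lem:restart}, a competitor who cuts any one of them short loses part of that tail. We now make this precise.

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
We regard a random walk as a piecewise constant process. If $X$ is integrable, it is a supermartingale or a submartingale, and the theorem of \citet{GU19} applies. Otherwise we can write
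\[
X_t=Z_t+\sum_{i\le N_t}\xi_i ,
\]
where $Z,N,\xi_1,\xi_2,\dots$ are independent and the $\xi_i$ have a common non-integrable law $\mu$. For a random walk, $Z=0$ and $N_t=\lfloor t\rfloor$. For a L\'evy process the $\xi_i$ are the jumps of modulus greater than one and $N$ is a Poisson process. Then $Z$ is a L\'evy process with bounded jumps, and so is integrable.

Take $\nu=\mu$ in the earlier notation, so that $Q=2m_\mu$. Replacing $X$ by $-X$ if necessary, we may assume that $m^+_\mu(r_k)\ge Q(r_k)/4$ for infinitely many $k$. Call these points $s_1<s_2<\cdots$, and put
\[
G_n(x)=\frac18\sum_{k=1}^n\frac{x^+\wedge s_k}{Q(s_k)} .
\]
Then $G_n\in\G$ by Lemma~\ref{lem:disc}(a), $G_n(x)\le C|x|$, and $\mu(G_n)\ge n/32$. Since $m_\mu(s)\to\infty$,
\[
\E(|\xi_1|\wedge|\xi_2|\wedge s)=\int_0^s\Pr(|\xi_1|>u)^2\,du=o(m_\mu(s)),
\]
and consequently
\begin{equation}\label{eqn:two}
\E G_n(|\xi_1|\wedge|\xi_2|)=o(n).
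\end{equation}

We build the embedding from independent pieces. Let $Z_t=B^0_{T^0_t}$ be a minimal embedding of the integrable process $Z$. For $i\ge1$ let $\xi_i=B^i_{S_i}$, where $S_i$ is the rule of Lemma~\ref{lem:restart} for a Brownian motion $B^i$. The process $N$, with jump times $t_i$, is known at time zero. Run $B^0$, and when its clock reaches $T^0_{t_i}$ insert the increments of $B^i$ over $[0,S_i]$. The information in each piece enters the filtration as that piece is run. By the strong Markov property the resulting process $B$ is a Brownian motion, and
\[
T_t=T^0_t+\sum_{i\le N_t}S_i
\]
is an increasing right-continuous family of stopping times with $B_{T_t}=X_t$.

Fix $t$, write $N=N_t$, and let $R\le T_t$ satisfy $B_R\sim X_t$. Let $R_i$ be the time spent in the $i$th piece up to time $R$. Then
\[
B_R=B^0_{R_0}+\sum_{i=1}^NB^i_{R_i}.
\]
Each $R_i$ is a stopping time for the filtration of the $i$th piece, enlarged at time zero by all the other, independent, ingredients. Theorem~\ref{thm:CH} shows that $T^0_t$ remains minimal in this filtration and that $B^0_{R_0}$ is integrable.

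The function $G_n$ is subadditive on $\R$. Apply Lemma~\ref{lem:restart} to each $R_i$ with $i\ge1$, conditionally on $N$, and call the resulting events $A_i$. With $b=\sum_{i\ge1}\Pr(A_i,\ i\le N)$ we obtain
\begin{equation}\label{eqn:upper}
\E G_n(B_R)\le(\E N-b)\,\mu(G_n)+O(1).
\end{equation}
We also have $|G_n(x+y)-G_n(x)|\le G_n(|y|)$. Comparing $X_t$ with the $\xi_i$ of largest modulus gives
\[
G_n(X_t)\ge\sum_{i\le N}G_n(\xi_i)-2\sum_{i<j\le N}G_n(|\xi_i|\wedge|\xi_j|)-C|Z_t| .
\]
By \eqref{eqn:two}, $\E G_n(X_t)\ge\E N\,\mu(G_n)-o(n)$. Since $B_R\sim X_t$, comparison with \eqref{eqn:upper} forces $b=0$. By Lemma~\ref{lem:restart}{\it(i)}, $R_i=S_i$ for $1\le i\le N$.

It remains to show that $R_0=T^0_t$. We now know that
\[
\Delta:=X_t-B_R=B^0_{T_t^0}-B^0_{R_0}
\]
is integrable. Suppose that $\E Z_t\le0$, the other case being symmetric. Let $\varphi(x)=\sqrt{1+x^2}-x$, which is decreasing, Lipschitz and strictly convex. For every $k$ the variable $\varphi(X_t)\wedge k-\varphi(B_R)\wedge k$ has mean zero and modulus at most $2|\Delta|$. So $\varphi(X_t)-\varphi(B_R)$ has mean zero.

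In the enlarged filtration of $B^0$, the variable $B_R=B^0_{R_0}+\sum_{i\le N}\xi_i$ is known at time $R_0$. Theorem~\ref{thm:CH} therefore gives $\E(\varphi'(B_R)\Delta)\ge0$, and hence
\[
\E\bigl(\varphi(X_t)-\varphi(B_R)-\varphi'(B_R)\Delta\bigr)\le0 .
\]
Strict convexity yields $\Delta=0$. The minimality of $T^0_t$ then gives $R_0=T^0_t$, and so $R=T_t$.
\end{proof}

\begin{remark}
The proof uses nothing about $Z$ except that it is integrable and minimally embeddable. Thus the sum of a c\`adl\`ag supermartingale or submartingale started at zero and an independent non-integrable compound Poisson process is minimally embeddable, whatever the directions of the drift and of the jumps.
\end{remark}

\section{Embeddings in recurrent diffusions}\label{sec:diff}

Let $X$ be a regular diffusion on an open interval, started at a fixed point. Suppose that its scale function $s$ maps the interval onto $\R$, with $s(X_0)=0$. Then $s(X)$ is a Brownian motion run with a continuous, strictly increasing and unbounded clock. This change of scale and time preserves the order of stopping times and their minimality. It carries a target law $\mu_X$ to $\mu=\mu_X\circ s^{-1}$.

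The optimality results of \citet{CH06} for these diffusions assume that $\mu$ is integrable. That can fail for very tame targets. For an Ornstein--Uhlenbeck process it fails for the stationary law. Theorem~\ref{thm:main} covers exactly the remaining case.

\begin{cor}
Suppose that $\int|s|\,d\mu_X=\infty$. There are minimal stopping times $S\le T$ for $X$ with $X_S\sim\nu_X$ and $X_T\sim\mu_X$ if and only if the laws $\nu_X\circ s^{-1}$ and $\mu_X\circ s^{-1}$ satisfy the condition of Theorem~\ref{thm:main}.
\end{cor}

In particular, the integrability assumption in the construction of Cox and Hobson cannot be weakened.

\begin{cor}
There is a minimal embedding of $\mu_X$ in $X$ which maximises $\Pr(\sup_{t\le T}X_t\ge y)$ among minimal embeddings, for all $y$ at once, if and only if $\int|s|\,d\mu_X<\infty$.
\end{cor}

\begin{proof}
If the integral is finite, such an embedding is constructed in \citet{CH06}. If it is infinite, apply Corollary~\ref{cor:limsup} with $\nu$ the point mass at $s(y)$. For each $y$ in the interval this gives a minimal embedding which visits $y$ almost surely. An embedding optimal for all $y$ would have to reach every level above $X_0$ in finite time, which is impossible.
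\end{proof}

\end{document}
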